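\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Point}[equation]{}

\newcommand{\HH}{\mathscr H}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Add}{\mathscr A}
\newcommand{\Rem}{\mathscr R}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\cont}{cont}

\title[Partial fractions and generic degrees]
      {Partial fractions and generic degrees for the Ariki--Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula for the Schur elements of the
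Ariki--Koike algebras, which determine their generic degrees. The proof
uses only the seminormal representations and one partial fraction
expansion. It also shows that the canonical linear form on these
algebras is a trace.
\end{abstract}

\maketitle

\section{Introduction}

The Hecke algebra of the complex reflection group $G(r,1,n)$, defined by
Ariki and Koike~\cite{AK} and by Brou\'e and Malle~\cite{BM}, carries a
canonical trace~$\tau$. When the algebra is semisimple, $\tau$ is a
linear combination of the irreducible characters. The reciprocals of the
coefficients are the Schur elements, and the generic degrees are
obtained by specializing their ratios. Hoefsmit~\cite{Hoefsmit} found
the Schur elements for $r\le2$, and Malle~\cite{Malle} conjectured a
formula for all~$r$ in terms of beta numbers. The aim of this note is to
give a simple proof of this formula, which is Theorem~\ref{main} below.

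Several proofs are known. Geck, Iancu and Malle~\cite{GIM} deduce the
formula from the weights of Markov traces, using a specialization
argument of Orellana~\cite{Orellana}. Mathas~\cite{Mathas} builds matrix
units from two cellular bases, evaluates $\tau$ on a primitive
idempotent to obtain a hook formula, and then converts hooks into beta
numbers. The shortest derivation that we have found is that of
Ogievetsky and Poulain d'Andecy~\cite{OP:traces}. They construct a basis
on which $\tau$ is multiplicative and apply $\tau$ to their fusion
formula for the primitive idempotents~\cite{OP:fusion}. This gives the
cancellation--free hook formula of Chlouveraki and Jacon~\cite{CJ}.

We argue in the opposite direction. We form the combination of
characters that Malle's formula predicts, and check that it has the
values which define $\tau$ on the Ariki--Koike basis. By induction on
$n$ this comes down to two identities, and these are the values of one
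partial fraction expansion at zero and at the content of a removable
node. No idempotents, new bases or relative traces are constructed, and
we do not need to know beforehand that $\tau$ is a trace. We assume only
the basis and the representations in Ariki and Koike's original paper.

The ingredients have a history. The plan of writing down the weights of
a trace first, and verifying its defining properties afterwards, goes
back to Wenzl's work in type~$A$~\cite{Wenzl}. The partial fraction
expansion is a multiplicative form of the one that defines Kerov's
transition measure~\cite{Kerov}; for $r=1$ it appears in~\cite{Strahov}.
The same rational function is used to compute Ocneanu's trace
in~\cite{IO,IMO}, and a hook length version of Lemma~\ref{ratio} is
proved in~\cite[\S4]{OP:fusion}. Li and Shi~\cite{LS} also work one rank
at a time, for the cyclotomic Hecke--Clifford algebras, where they
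evaluate a Frobenius form on idempotents by solving a linear system.
What we add is the observation that the expansion verifies the
definition of~$\tau$ directly, and that its coefficients can be read off
from the beta numbers.

\section{The Ariki--Koike algebras}

Fix $r\ge1$. Until Corollary~\ref{special} we work over the field
$K=\mathbb Q(q,Q_1,\dots,Q_r)$, where $q,Q_1,\dots,Q_r$ are
indeterminates. The {\sf Ariki--Koike algebra} $\HH_n$ is generated by
$T_0,\dots,T_{n-1}$, subject to the braid relations of type~$B_n$ and
\[
 (T_0-Q_1)\cdots(T_0-Q_r)=0,\qquad (T_i-q)(T_i+1)=0\quad(1\le i<n).
\]
We put $\HH_0=K$. Let $L_k=q^{1-k}T_{k-1}\cdots T_1T_0T_1\cdots T_{k-1}$
for $1\le k\le n$. For $w\in\Sym_n$ let $T_w=T_{i_1}\cdots T_{i_m}$,
where $s_{i_1}\cdots s_{i_m}$ is a reduced expression for $w$ and
$s_i=(i,i+1)$.

\begin{Point}[Ariki--Koike {\cite[\S3]{AK}}]\label{basis}
The elements $L_1^{c_1}\cdots L_n^{c_n}T_w$, with $0\le c_k<r$ and
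$w\in\Sym_n$, form a basis of $\HH_n$. In particular, $\HH_{n-1}$ is a
subalgebra of~$\HH_n$. It commutes with~$L_n$.
\end{Point}

Let $\tau\colon\HH_n\to K$ be the linear form which sends the basis
element $1$ to $1$ and all other basis elements to~$0$. By~\cite{MM},
this is the form of Bremke and Malle~\cite{BrM}.

A {\sf multipartition} $\lambda\vdash n$ is an $r$--tuple
$(\lambda^{(1)},\dots,\lambda^{(r)})$ of partitions of total size~$n$.
Its diagram $[\lambda]$ consists of the {\sf nodes} $(i,j,s)$ with
$1\le j\le\lambda^{(s)}_i$, and its {\sf length} $\ell(\lambda)$ is the
largest number of non--zero rows in a component. The {\sf content} of
the node $(i,j,s)$ is $q^{j-i}Q_s$. A {\sf standard $\lambda$--tableau}
$\ft$ is a numbering of $[\lambda]$ by $1,\dots,n$ which increases along
the rows and columns of each component. Write $\cont_\ft(k)$ for the
content of the node numbered~$k$.

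\begin{Point}[Ariki--Koike {\cite[\S3]{AK}}]\label{seminormal}
For each $\lambda\vdash n$ there is a right $\HH_n$--module $S^\lambda$,
with a basis $\{v_\ft\}$ indexed by the standard $\lambda$--tableaux,
such that $v_\ft L_k=\cont_\ft(k)v_\ft$ for $1\le k\le n$ and
\[
 v_\ft T_i=d_\ft(i)v_\ft+\bigl(1+d_\ft(i)\bigr)v_{\ft s_i},
 \qquad
 d_\ft(i)=\frac{(q-1)\cont_\ft(i+1)}{\cont_\ft(i+1)-\cont_\ft(i)},
\]
for $1\le i<n$. Here $\ft s_i$ is $\ft$ with $i$ and $i+1$ exchanged,
and $v_{\ft s_i}=0$ if $\ft s_i$ is not standard. The algebra $\HH_n$ is
split semisimple, and the $S^\lambda$ are its irreducible modules, each
occurring once.
\end{Point}

Let $\chi^\lambda$ be the character of $S^\lambda$. These characters are
linearly independent.

\begin{Definition}
The {\sf Schur elements} are the scalars $s_\lambda$ for which
$\tau=\sum_{\lambda\vdash n}s_\lambda^{-1}\chi^\lambda$.
\end{Definition}

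Their existence will be part of what we prove.

\section{Partial fractions and beta numbers}

Let $\mu$ be a multipartition. A node is {\sf addable} or
{\sf removable} if adding it to $[\mu]$, or removing it from $[\mu]$,
gives the diagram of a multipartition. Let $\Add(\mu)$ and $\Rem(\mu)$
be the sets of contents of the addable and of the removable nodes. In
each component these nodes lie on different diagonals, and there is one
more addable node than removable node. So all of these contents are
distinct, and $|\Add(\mu)|=|\Rem(\mu)|+r$. For $a\in\Add(\mu)$ let
$\mu+a$ be obtained from $\mu$ by adding the addable node of
content~$a$. Define
\[
 F_\mu(z)=\frac{\prod_{b\in\Rem(\mu)}(1-z/b)}
               {\prod_{a\in\Add(\mu)}(1-z/a)}
 \qquad\text{and}\qquad
 p_\mu(a)=(1-z/a)F_\mu(z)\Big|_{z=a}.
\]

\begin{Lemma}\label{fractions}
Suppose that $0\le c<r$ and $b\in\Rem(\mu)$. Then
\[
 \sum_{a\in\Add(\mu)}p_\mu(a)\,a^c=\delta_{c0}
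 \qquad\text{and}\qquad
 \sum_{a\in\Add(\mu)}p_\mu(a)\,\frac{a^{c+1}}{a-b}=0.
\]
The first identity also holds when $\Rem(\mu)$ is empty.
\end{Lemma}

\begin{proof}
The function $z^cF_\mu(z)$ has simple poles, and it vanishes at infinity
because $c<r$. Therefore,
\[
 z^cF_\mu(z)=\sum_{a\in\Add(\mu)}\frac{p_\mu(a)\,a^c}{1-z/a}.
\]
Now put $z=0$ and $z=b$.
\end{proof}

We next relate the coefficients $p_\mu(a)$ to Malle's formula. Let
$\lambda\vdash n$ and choose $L\ge\ell(\lambda)$. The
{\sf beta numbers} of $\lambda^{(s)}$ form the set
$B_s=\{\lambda^{(s)}_i+L-i\mid1\le i\le L\}$. Put
$N=rL(L-1)(2rL-r-3)/12$ and
\begin{equation}\label{sigma}
 \sigma_\lambda=(-1)^{n(r-1)+\binom r2\binom L2}q^{N}\,
 \frac{\displaystyle\prod_{s<t}(Q_s-Q_t)^L\cdot
       \prod_{s,t}\prod_{\alpha\in B_s}\prod_{k=1}^{\alpha}(q^kQ_s-Q_t)}
      {\displaystyle(q-1)^n(Q_1\cdots Q_r)^n\prod_{s\le t}
       \prod_{\substack{(\alpha,\beta)\in B_s\times B_t\\
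                        \alpha>\beta\text{ if }s=t}}
       (q^\alpha Q_s-q^\beta Q_t)},
\end{equation}
where $s$ and $t$ run over $1,\dots,r$. In the next two lemmas $L$ is
fixed.

\begin{Lemma}\label{empty}
We have $\sigma_\varnothing=1$.
\end{Lemma}

\begin{proof}
Here $B_s=\{0,\dots,L-1\}$ for all $s$. The factors in both the
numerator and the denominator are indexed by the two--element subsets
$\{(\alpha,s),(\beta,t)\}$ of $\{0,\dots,L-1\}\times\{1,\dots,r\}$. In
the numerator, such a subset gives $q^{\alpha-\beta}Q_s-Q_t$ if
$\alpha>\beta$, and it gives $Q_s-Q_t$ if $\alpha=\beta$ and $s<t$. Its
factor in the denominator is $\pm q^{\min(\alpha,\beta)}$ times this.
The sign is negative exactly when the larger beta number lies in the
later component, which happens $\binom r2\binom L2$ times. Finally,
$\binom{rm}2$ of the subsets have $\min(\alpha,\beta)\ge L-m$, so the
exponents of $q$ add up to $\sum_{m=1}^{L-1}\binom{rm}2=N$.
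\end{proof}

\begin{Lemma}\label{ratio}
Suppose that $\lambda=\mu+a$ and $L\ge\ell(\lambda)$. Then
$\sigma_\mu/\sigma_\lambda=p_\mu(a)$.
\end{Lemma}

\begin{proof}
Let $X=\{q^{\mu^{(s)}_i+L-i}Q_s\mid1\le i\le L,\ 1\le s\le r\}$. The
last product in the denominator of $\sigma_\mu$ is the product of the
differences of the elements of~$X$, listed by component and then by row.
Passing from $\mu$ to $\lambda$ raises one beta number by~$1$. It
replaces the element $x=q^{L-1}a$ of $X$ by $qx$, and it multiplies the
numerator of \eqref{sigma} by $\prod_t(qx-Q_t)$. Hence,
\begin{equation}\label{quotient}
 \frac{\sigma_\mu}{\sigma_\lambda}
 =\frac{(-1)^{r-1}(q-1)Q_1\cdots Q_r}{\prod_t(qx-Q_t)}
   \prod_{y\in X\setminus\{x\}}\frac{qx-y}{x-y}.
\end{equation}
On the other hand,
\begin{equation}\label{rows}
 F_\mu(z)=\prod_{s=1}^r
  \frac{\prod_{i=1}^{L}\bigl(1-z/(q^{\mu^{(s)}_i-i}Q_s)\bigr)}
       {\prod_{i=1}^{L+1}\bigl(1-z/(q^{\mu^{(s)}_i-i+1}Q_s)\bigr)}
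 =\prod_{t=1}^r\frac1{1-q^Lz/Q_t}
  \prod_{y\in X}\frac{1-q^Lz/y}{1-q^{L-1}z/y}.
\end{equation}
To see the first equality, compare factor $i$ in the numerator with
factor $i+1$ in the denominator. They cancel if
$\mu^{(s)}_i=\mu^{(s)}_{i+1}$. Otherwise, they belong to the removable
node in row $i$ and the addable node in row $i+1$. The one remaining
factor belongs to the addable node in row~$1$.

Now multiply \eqref{rows} by $1-z/a=1-q^{L-1}z/x$ and put $z=a$. This
gives
\[
 p_\mu(a)=\frac{1-q}{\prod_t(1-qx/Q_t)}
   \prod_{y\in X\setminus\{x\}}\frac{y-qx}{y-x},
\]
which is the right hand side of \eqref{quotient}.
\end{proof}

Let $\ft$ be a standard $\lambda$--tableau, and let $\mu_k$ be the
multipartition occupied by its entries less than~$k$. The last two
lemmas give
\begin{equation}\label{path}
 \sigma_\lambda^{-1}=\prod_{k=1}^n p_{\mu_k}\bigl(\cont_\ft(k)\bigr).
\end{equation}
In particular, $\sigma_\lambda$ is the same for all $L\ge\ell(\lambda)$.

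\section{The Schur elements}

Define $\theta_n=\sum_{\lambda\vdash n}\sigma_\lambda^{-1}\chi^\lambda$.
Being a combination of characters, $\theta_n$ is a trace on~$\HH_n$. We
show that it is equal to~$\tau$.

\begin{Proposition}\label{step}
Suppose that $n\ge1$, $h\in\HH_{n-1}$ and $0\le c<r$. Then
\begin{enumerate}
\item[(i)] $\theta_n(hL_n^c)=\delta_{c0}\,\theta_{n-1}(h)$; and,
\item[(ii)] $\theta_n(hL_n^cT_{n-1})=0$ if $n\ge2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
A standard tableau $\ft$ with $n$ entries is the same thing as a
standard tableau $\fu$, of some shape $\mu\vdash n-1$, together with the
content $a\in\Add(\mu)$ of the node that holds~$n$. By
(\ref{seminormal}), the vectors $v_\fs$ for which $n$ occupies this node
span a copy of $S^\mu$ inside $S^{\mu+a}$. In this copy $v_\ft$
corresponds to $v_\fu$, and $L_n$ acts as the scalar~$a$.

Let $h_\fu$ be the coefficient of $v_\fu$ in $v_\fu h$. Then the
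coefficient of $v_\ft$ in $v_\ft hL_n^c$ is $h_\fu a^c$. Summing over
$\ft$, and using Lemmas~\ref{ratio} and~\ref{fractions},
\[
 \theta_n(hL_n^c)
 =\sum_{\mu,\fu}\frac{h_\fu}{\sigma_\mu}\sum_{a\in\Add(\mu)}p_\mu(a)\,a^c
 =\delta_{c0}\,\theta_{n-1}(h).
\]

For (ii), let $b_\fu=\cont_\fu(n-1)$, which lies in $\Rem(\mu)$. If
$v_\fs$ occurs in $v_\ft hL_n^c$ then $n$ occupies the same node in
$\fs$ and in $\ft$, so $\fs s_{n-1}\ne\ft$. Consequently, the
coefficient of $v_\ft$ in $v_\ft hL_n^cT_{n-1}$ is
$h_\fu a^cd_\ft(n-1)$. The same two lemmas now give
\[
 \theta_n(hL_n^cT_{n-1})
 =(q-1)\sum_{\mu,\fu}\frac{h_\fu}{\sigma_\mu}
    \sum_{a\in\Add(\mu)}p_\mu(a)\,\frac{a^{c+1}}{a-b_\fu}=0.\qedhere
\]
\end{proof}

\begin{Theorem}[Geck--Iancu--Malle \cite{GIM}, Mathas \cite{Mathas}]
\label{main}
We have $\tau=\sum_{\lambda\vdash n}\sigma_\lambda^{-1}\chi^\lambda$.
That is, for every multipartition $\lambda$ of $n$ and every
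$L\ge\ell(\lambda)$, the Schur element $s_\lambda$ is given by the right
hand side of \eqref{sigma}.
\end{Theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being Lemma~\ref{empty}. Let
$n\ge1$ and consider a basis element $g=L_1^{c_1}\cdots L_n^{c_n}T_w$.

If $w\in\Sym_{n-1}$ then $g=hL_n^{c_n}$, where $h$ is a basis element of
$\HH_{n-1}$. By Proposition~\ref{step}(i) and induction,
$\theta_n(g)=\delta_{c_n0}\,\tau(h)=\tau(g)$.

Otherwise, $w=w's_{n-1}w''$ for some $w',w''\in\Sym_{n-1}$, with the
lengths adding. Then $g=hL_n^{c_n}T_{n-1}T_{w''}$ with $h\in\HH_{n-1}$.
As $\theta_n$ is a trace, Proposition~\ref{step}(ii) gives
$\theta_n(g)=\theta_n(T_{w''}hL_n^{c_n}T_{n-1})=0=\tau(g)$.
\end{proof}

In particular, we have reproved that $\tau$ is a trace~\cite{BrM,MM}.

It remains to pass from generic parameters to the other semisimple
algebras. With $[k]_q=1+q+\dots+q^{k-1}$, let
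\[
 P=\prod_{k=1}^n[k]_q\cdot\prod_{s<t}\prod_{|d|<n}(q^dQ_s-Q_t)
 \quad\text{and}\quad
 \ZZ=\mathbb Z[q^{\pm1},Q_1^{\pm1},\dots,Q_r^{\pm1},P^{-1}].
\]
The basis in (\ref{basis}) is already a basis over $\ZZ$ \cite{AK}. By
Ariki~\cite{Ariki}, the algebra over a field is semisimple exactly when
$P\ne0$. It is then split, and its irreducible modules are the
specializations of the~$S^\lambda$. We take the $Q_s$ to be non--zero,
since they occur in the denominator of \eqref{sigma}.

\begin{Corollary}\label{special}
Each $\sigma_\lambda$, for $\lambda\vdash n$, is a unit of $\ZZ$. Over
any field in which $q,Q_1,\dots,Q_r$ and $P$ are non--zero, the Schur
elements are the images of these units.
\end{Corollary}

\begin{proof}
Suppose that $|\mu|<n$, and let $a\ne b$ lie in
$\Add(\mu)\cup\Rem(\mu)$. If they come from different components then
$a/b=q^dQ_s/Q_t$ with $|d|<n$, so $1-a/b$ is a unit of~$\ZZ$. If they
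come from the same component then $a/b=q^d$ with $0<|d|\le n$, so
$1-a/b$ is $1-q$ times a unit. The numerator and the denominator of
$p_\mu(a)$ have equally many factors of the second kind. So $p_\mu(a)$
is a unit, and by \eqref{path} so is $\sigma_\lambda$. For the same
reason each $d_\ft(i)$ lies in $\ZZ$. The identity in Theorem~\ref{main}
therefore holds over $\ZZ$, and it can be specialized.
\end{proof}

Although we have not needed it, the hook formula of~\cite{Mathas} also
follows from~\eqref{path}. Let $h_{ij}^{(s)}$ be the hook length of
$(i,j)$ in $\lambda^{(s)}$. If $\lambda^{(t)}$ has $m$ columns, of
lengths $l_1,\dots,l_m$, set
\[
 Y_t(z)=(z-q^mQ_t)\prod_{k=1}^m
        \frac{z-q^{k-1-l_k}Q_t}{z-q^{k-l_k}Q_t}.
\]

\begin{Corollary}
Suppose that $\lambda\vdash n$. Then
\[
 s_\lambda=\prod_{(i,j,s)\in[\lambda]}q^{1-i}\,[h^{(s)}_{ij}]_q
   \prod_{t<s}\frac{q^{j-i}Q_s-Q_t}{-Q_t}
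   \prod_{t>s}\frac{Y_t(q^{j-i}Q_s)}{-Q_t}.
\]
\end{Corollary}

\begin{proof}
Apply \eqref{path} to a tableau which fills the components in the order
$r,\dots,1$. When a node of content $a$ is added to component $s$, the
quantity $p_\mu(a)^{-1}$ has one factor for each component. A component
$t<s$ is still empty and gives $1-a/Q_t$. A component $t>s$ is complete
and gives $-Y_t(a)/Q_t$, by the cancellation used in \eqref{rows} with
columns in place of rows.

By \eqref{path} for $r=1$, the factors from component $s$ itself
multiply to give $\sigma_\nu$, where $\nu=\lambda^{(s)}$. Let
$\beta_i=\nu_i+L-i$. When $r=1$ we have $N=\binom L3$, and
$\sum_i(i-1)\beta_i=\binom L3+\sum_i(i-1)\nu_i$. So \eqref{sigma} becomes
\[
 \sigma_\nu=\frac{q^{-\sum_i(i-1)\nu_i}}{(q-1)^{|\nu|}}\cdot
   \frac{\prod_i\prod_{k=1}^{\beta_i}(q^k-1)}
        {\prod_{i<j}(q^{\beta_i-\beta_j}-1)}.
\]
The last fraction is $\prod_{(i,j)\in[\nu]}(q^{h^{(s)}_{ij}}-1)$, by
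\cite[I.1, Example~1]{Macdonald}, and the result follows.
\end{proof}

\end{document}
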